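\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\HH}{H}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\QQ}{\mathbb{Q}}
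\newcommand{\ZZ}{\mathbb{Z}}

\title{On solid closure and divisibility of holonomic $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when a polynomial of degree one acts surjectively on a top local cohomology module, a property measured by Hochster's solid closure $I^\star$. We show that $I^\star$ contains $\overline{I^2}$ in equal characteristic $0$, and contains $p\,\overline{I^2}$ in mixed characteristic $(0,p)$, whatever the dimension. This answers Hochster's question on solid closure in mixed characteristic: all ideals of a regular local ring $R$ are solidly closed if and only if either
\begin{enumerate}
\item $R$ has characteristic $p>0$; or
\item $\dim(R)\leq 2$.
\end{enumerate}
We also give a numerical criterion that determines solid closure exactly in equal characteristic $0$, and up to arbitrarily small powers of $p$ in mixed characteristic.
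\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a polynomial ring over a field. Its local cohomology modules are holonomic $D$-modules in characteristic $0$ \cite{Lyu93} and $F$-finite $F$-modules in characteristic $p$ \cite{Lyu97}, and the two structures tend to yield the same theorems. For instance, Zhang \cite{Zha} proved that, over an infinite field, the injective dimension of a module of either kind equals the dimension of its support; see \cite{SZ} for the local case. His proof rests on showing that certain such modules cannot be divisible by all nonzero elements of $S$.

Divisibility of a module $M$ by a single element $f$ is much less understood. When $M$ is a local cohomology module of $S$, the quotient $M/fM$ is a piece of the local cohomology of $S/fS$. Such quotients are behind the examples with infinitely many associated primes in \cite{Kat,Ma}. In this paper we consider the case
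\[
M=\HH^d_{\fm}(A)[U_1,\dots,U_r],\qquad f=a_1U_1+\cdots+a_rU_r-u,
\]
where $(A,\fm)$ is a complete local domain of dimension $d$ and $a_i,u\in A$. Set $I=(a_1,\dots,a_r)$. Following Hochster \cite{Hoc}, one says that $u$ lies in the \emph{solid closure} $I^\star$ if $M\neq fM$. The definition extends to all noetherian rings (Section \ref{sec:prep}).

Hochster introduced solid closure as a characteristic-free version of tight closure, and asked whether every ideal of a regular ring is solidly closed. He proved this in characteristic $p$, and in dimension at most $2$. Roberts \cite{Rob94} then found that $x^2y^2z^2\in(x^3,y^3,z^3)^\star$ in $\QQ[[x,y,z]]$, so here $D$-modules and $F$-modules behave differently. This led to the modified closures of \cite{Bre1,HZ}, and it left two problems: to decide the question in mixed characteristic, the case for which the theory was intended, and to say what solid closure actually is in characteristic $0$. To our knowledge both have remained open in dimension at least $3$.

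Our first theorem is of Brian\c{c}on--Skoda type. Its exponent depends neither on the dimension nor on the number of generators. A bar denotes integral closure.

\begin{theorem}[Theorem \ref{thm:BS}]\label{intro:BS}
Let $I$ be an ideal of a noetherian ring $R$. Assume either
\begin{enumerate}
\item $R$ contains $\QQ$ and $\pi=1$; or
\item $R$ is a $\ZZ_{(p)}$-algebra and $\pi\in\sqrt{pR}$.
\end{enumerate}
Then $\pi\,\overline{I^2}\subseteq I^\star$.
\end{theorem}

In particular $(pxy)^3\in(p^4,x^4,y^4)^\star$ in $\ZZ_p[[x,y]]$ for every prime $p$. This settles the first problem.

\begin{theorem}[Theorem \ref{thm:regular}]\label{intro:regular}
All ideals of a regular local ring $R$ are solidly closed if and only if $R$ has characteristic $p>0$ or $\dim(R)\leq2$.
\end{theorem}

For the second problem, consider the derivation
\[
\nabla=a_1\frac{\partial}{\partial\xi_1}+\cdots+a_r\frac{\partial}{\partial\xi_r}-u\frac{\partial}{\partial\xi_0}
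\]
of $A[\xi_0,\dots,\xi_r]$, a homogenized Fourier transform of $f$. Let $\fb_n\subseteq A$ be the ideal of coefficients of $\xi_0^n$ in forms of degree $n$ killed by $\nabla$. Fix a divisorial valuation $v$ centered on $\fm$ and set $\sigma=\lim_n v(\fb_n)/n$.

\begin{theorem}[Theorem \ref{thm:criterion}]\label{intro:criterion}
Let $A$ be a complete local domain of characteristic $0$ and positive dimension, with algebraically closed residue field, and let $I\neq0$.
\begin{enumerate}
\item If $A$ contains $\QQ$, then $\sigma=0$ if and only if $u\in I^\star$.
\item If $A$ has residue characteristic $p>0$, then $\sigma=0$ if and only if $p^{1/N}u\in(IA[p^{1/N}])^\star$ for every $N\geq1$.
\end{enumerate}
\end{theorem}

Take $A=k[[x_1,\dots,x_d]]$ with $k$ algebraically closed. In characteristic $p$, the $F$-finite $F$-module $M$ is divisible by $f$ exactly when $u\notin I$. In characteristic $0$, the holonomic $D$-module $M$ is divisible by $f$ exactly when $\sigma>0$. We also show that this divisibility passes from the generic member of a family to an open set of members (Corollary \ref{cor:families}), and we compute $I^\star$ for parameter ideals generated in one degree (Theorem \ref{thm:exact}).

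The link between $\ker(\nabla)$ and local cohomology is due to Roberts \cite{Rob90,Rob94}. Proposition \ref{prop:invariants} extends to arbitrary ideals the key lemma of his counterexample to Hilbert's fourteenth problem; monomial generalizations were given in \cite{KM,Kur}. Brenner \cite{Bre2} developed the use of projective bundles for solid closure in graded dimension two. Proposition \ref{prop:bounded} adapts an argument of Nakayama on base loci \cite{Nak}; see also \cite{ELMNP} and, in mixed characteristic, \cite{HLS}.

\section{Preparatory results on solid closure and the Fourier transform}\label{sec:prep}
This section recalls solid closure, rewrites it in terms of $\nabla$, and states the vanishing theorems used in Section \ref{sec:criterion}.

\subsection{Solid closure}
A module $N$ over a domain $A$ is \emph{solid} if $\Hom_A(N,A)\neq0$. The \emph{complete local domains} of a noetherian ring $R$ are the quotients by minimal primes of the completions of $R$ at its maximal ideals.

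\begin{definition}[{\cite[\S5]{Hoc}}]
Let $I=(a_1,\dots,a_r)$ be an ideal of a noetherian ring $R$, let $u\in R$, and set $f=\sum a_iU_i-u$. Then $u\in I^\star$ if $A[U_1,\dots,U_r]/(f)$ is a solid $A$-module for every complete local domain $A$ of $R$. One calls $I$ \emph{solidly closed} if $I^\star=I$.
\end{definition}

\begin{remark}\label{rem:facts}
We use the following results of \cite{Hoc}.
\begin{enumerate}
\item Over a complete local domain $(A,\fm)$ of dimension $d$, a module $N$ is solid if and only if $\HH^d_\fm(N)\neq0$. Since $\HH^d_\fm(A[U]/(f))=M/fM$, the definition agrees with the one in the introduction.
\item $I^\star$ is an ideal and does not depend on the chosen generators. For a homomorphism $R\to R'$ of noetherian rings, $I^\star R'\subseteq(IR')^\star$.
\item Every ideal is solidly closed in a regular local ring that has characteristic $p>0$ or dimension at most $2$.
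\end{enumerate}
\end{remark}

Let $A$ be a domain and $I\neq0$. Write $A[U]_{\leq n}$ for the polynomials of degree at most $n$, and put $B_n=A[U]_{\leq n}/fA[U]_{\leq n-1}$. The direct limit of the $B_n$ is $B=A[U]/(f)$. The ideals
\[
\fc_n(u)=\{\lambda(1)\mid\lambda\in\Hom_A(B_n,A)\}
\]
form a descending chain.

\begin{proposition}\label{prop:solid}
Let $(A,\fm)$ be a complete local domain. Then $u\in I^\star$ if and only if $\bigcap_n\fc_n(u)\neq0$. If $v$ is a real valuation centered on $\fm$, this holds if and only if the sequence $v(\fc_n(u))$ is bounded.
\end{proposition}
\begin{proof}
Suppose that $\lambda\colon B\to A$ is $A$-linear and $\lambda(b)\neq0$. The map $\lambda(b\,\cdot)$ shows that $\lambda(b)\in\fc_n(u)$ for all $n$.

Conversely, let $c\neq0$ lie in every $\fc_n(u)$, and let $d=\dim(A)$. The module $\HH^d_\fm(A)$ is nonzero and divisible, so it has an element $\eta$ with $c\eta\neq0$. Multiplication by $c$ factors through $A\to B_n$. Hence $\eta$ has nonzero image in each $\HH^d_\fm(B_n)$, and therefore in $\HH^d_\fm(B)$. Thus $B$ is solid.

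A nonzero element of the intersection bounds $v(\fc_n(u))$. If the intersection is zero, Chevalley's lemma puts $\fc_n(u)$ inside any given power of $\fm$ for large $n$, so the sequence is unbounded.
\end{proof}

\subsection{The Fourier transform}
Define $\nabla$ and $\fb_n=\fb_n(u)$ as in the introduction, over any domain $A$. We call the coefficient of $\xi_0^n$ in a form of degree $n$ its \emph{leading coefficient}. Since $\ker(\nabla)$ is a ring, $\fb_n\fb_m\subseteq\fb_{n+m}$. Also $\fb_1=(I:u)\neq0$. So for a real valuation $v$ that is nonnegative on $A$, the sequence $v(\fb_n)$ is subadditive, and $\sigma=\lim_n v(\fb_n)/n$ exists.

\begin{proposition}\label{prop:fourier}
Let $A$ be a domain of characteristic $0$.
\begin{enumerate}
\item If $A$ contains $\QQ$, then $\fc_n(u)=\fb_n(u)$ for all $n$.
\item If $A$ is a $\ZZ_{(p)}$-algebra and $\pi\in\sqrt{pA}$, then there is an integer $s\geq0$ such that $p^s\fb_n(u)\subseteq\fc_n(\pi u)$ whenever $n+1$ is a power of $p$.
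\end{enumerate}
\end{proposition}
\begin{proof}
Let $K$ be the fraction field of $A$. For $\alpha\in\mathbb{N}^r$, write $|\alpha|=\sum\alpha_i$ and $[\alpha]=|\alpha|!/(\alpha_1!\cdots\alpha_r!)$. To an $A$-linear map $\mu\colon A[U]_{\leq n}\to K$ attach the form
\[
\Phi=\mu\Big(\big(\xi_0+\textstyle\sum_i\xi_iU_i\big)^n\Big)
=\displaystyle\sum_{|\alpha|\leq n}\binom{n}{|\alpha|}[\alpha]\,\mu(U^\alpha)\,\xi_0^{n-|\alpha|}\xi^\alpha .
\]
This is a bijection onto the forms of degree $n$ over $K$, and the leading coefficient of $\Phi$ is $\mu(1)$. We have
\[
\nabla\Phi=n\,\mu\Big(f\cdot\big(\xi_0+\textstyle\sum_i\xi_iU_i\big)^{n-1}\Big).
\]
So $\nabla\Phi=0$ if and only if $\mu$ factors through $B_n$. When $\QQ\subseteq A$, the form $\Phi$ has coefficients in $A$ exactly when $\mu$ takes values in $A$. This proves (1).

For (2), choose $N$ with $\pi^N\in pA$. The largest power of $p$ dividing a binomial coefficient $\binom{m}{j}$ with $m\geq1$ is at most $m$. So for $\alpha\neq0$, the largest power of $p$ dividing $[\alpha]$ is at most $|\alpha|^{r-1}$. On the other hand, $p^{\lfloor|\alpha|/N\rfloor}$ divides $\pi^{|\alpha|}$. Hence there is an $s$ such that $p^s\pi^{|\alpha|}/[\alpha]\in A$ for all $\alpha$.

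Suppose that $n+1$ is a power of $p$. Then every $\binom{n}{j}$ is prime to $p$. Let $\Phi\in\ker(\nabla)$ be a form of degree $n$ over $A$, and let $\mu$ be the corresponding map. Then
\[
\lambda(U^\alpha)=p^s\pi^{|\alpha|}\mu(U^\alpha)
\]
defines a map $\lambda\colon A[U]_{\leq n}\to A$. For $|\alpha|<n$,
\[
\lambda\big((\textstyle\sum a_iU_i-\pi u)U^\alpha\big)=p^s\pi^{|\alpha|+1}\mu(fU^\alpha)=0 .
\]
Therefore $p^s\mu(1)=\lambda(1)$ lies in $\fc_n(\pi u)$.
\end{proof}

\subsection{Vanishing theorems}
For a scheme $W$ over a local ring $(A,\fm)$, write $\HH^i_\fm(W,-)$ for the $i$th cohomology of $\mathrm{R}\Gamma_\fm\mathrm{R}\Gamma(W,-)$.

\begin{theorem}\label{thm:vanishing}
Let $(A,\fm)$ be a complete local domain, $P$ an integral projective $A$-scheme, and $H$ an ample line bundle on $P$. Assume either
\begin{enumerate}
\item $A$ contains $\QQ$, and $\varphi\colon W\to P$ is projective, surjective and generically finite, with $W$ regular and integral; or
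\item $A$ has residue characteristic $p>0$, and $\varphi\colon W\to P$ is the normalization of $P$ in an algebraic closure of its function field.
\end{enumerate}
Then $\HH^i_\fm(W,\varphi^*H^{-1})=0$ for $i<\dim(P)$.
\end{theorem}

Case (1) is the Matlis dual of the Kawamata--Viehweg vanishing theorem for $\QQ$-schemes \cite{Mur}. Case (2) is due to Bhatt \cite{Bha}; this formulation is in \cite[\S3]{BMP}. Section \ref{sec:regular} uses neither.

\section{Solid closure in regular rings}\label{sec:regular}
We first construct elements of $\ker(\nabla)$ of every degree that have the same leading coefficient. The point is that Koszul relations generate a twist of the syzygy bundle on a blowup.

\begin{proposition}\label{prop:invariants}
Let $A$ be a noetherian domain, $I=(a_1,\dots,a_r)\neq0$, and $u\in\overline{I^2}$. Then $\bigcap_n\fb_n(u)\neq0$.
\end{proposition}
\begin{proof}
Let $Y\to\Spec(A)$ be the blowup of $J=I^2+(u)$, with $\cO_Y(1)=J\cO_Y$. Since $I^2$ is a reduction of $J$, we have $I^2\cO_Y=J\cO_Y$. Hence $\cI=I\cO_Y$ is invertible and $u$ is a section of $\cI^2$. Consider the sheaves of linear forms
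\[
\cS=\ker\Big(\bigoplus_{i=1}^r\cI\xi_i\xrightarrow{\nabla}\cI^2\Big),\qquad
\cF=\ker\Big(\cO_Y\xi_0\oplus\bigoplus_{i=1}^r\cI\xi_i\xrightarrow{\nabla}\cI^2\Big).
\]
The open sets on which $\cI=a_l\cO_Y$, for $1\leq l\leq r$, cover $Y$. On such a set, $\cS$ is free on the forms $a_l\xi_i-a_i\xi_l$ with $i\neq l$. Adjoining $\xi_0+(u/a_l)\xi_l$ gives a basis of $\cF$. Thus the coefficient of $\xi_0$ defines an exact sequence of vector bundles
\[
0\to\cS\to\cF\to\cO_Y\to0,
\]
and $\cS$ is generated by finitely many global sections.

It follows that $\bigoplus_t\Sym^t\cS$ is a quotient of a polynomial algebra $\cO_Y[T_1,\dots,T_m]$. It is therefore a coherent sheaf on $Y\times_A\Spec(A[T])$, which is projective over $A[T]$. By Serre's vanishing theorem, there is one integer $j$ such that
\[
\HH^1\big(Y,(\Sym^t\cS)(j)\big)=0\qquad\text{for all }t\geq0 .
\]
Taking $j$ large, we may also assume that $\HH^0(Y,\cO_Y(j))=J^j$.

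The sheaf $\Sym^n\cF$ consists of forms of degree $n$ that have coefficients in $\cO_Y$ and are killed by $\nabla$. The leading coefficient is a surjection $\Sym^n\cF\to\cO_Y$, whose kernel has a filtration with quotients $\Sym^t\cS$ for $1\leq t\leq n$. Hence
\[
\HH^0\big(Y,(\Sym^n\cF)(j)\big)\to\HH^0(Y,\cO_Y(j))=J^j
\]
is surjective. A section on the left is a form in $\ker(\nabla)$ with coefficients in $J^j\subseteq A$. So $J^j\subseteq\fb_n(u)$ for every $n$.
\end{proof}

\begin{theorem}\label{thm:BS}
Let $I$ be an ideal of a noetherian ring $R$. Assume either that $R$ contains $\QQ$ and $\pi=1$, or that $R$ is a $\ZZ_{(p)}$-algebra and $\pi\in\sqrt{pR}$. Then $\pi\,\overline{I^2}\subseteq I^\star$.
\end{theorem}
\begin{proof}
Let $u\in\overline{I^2}$, and let $A$ be a complete local domain of $R$. We must show that $A[U]/(\sum a_iU_i-\pi u)$ is solid. If $IA=0$, or if $A$ has characteristic $p$, then $\pi u=0$ in $A$, and $U\mapsto0$ is a retraction onto $A$.

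Otherwise, Proposition \ref{prop:invariants} gives an element $c\neq0$ of $A$ that lies in all $\fb_n(u)$. In the first case of the theorem, $c$ lies in all $\fc_n(u)$ by Proposition \ref{prop:fourier}(1). In the second case, Proposition \ref{prop:fourier}(2) shows that the nonzero element $p^sc$ lies in $\fc_n(\pi u)$ for infinitely many $n$, hence for all $n$. Now apply Proposition \ref{prop:solid}.
\end{proof}

\begin{theorem}\label{thm:regular}
All ideals of a regular local ring $R$ are solidly closed if and only if $R$ has characteristic $p>0$ or $\dim(R)\leq2$.
\end{theorem}
\begin{proof}
One direction is Remark \ref{rem:facts}(3). Assume that $R$ has characteristic $0$ and $\dim(R)\geq3$. Choose a regular sequence $x,y,z$ in the maximal ideal, with $z=p$ if $R$ has residue characteristic $p>0$. Put $I=(x^4,y^4,z^4)$. Then
\[
(x^3y^3z^2)^4=(x^4)^3(y^4)^3(z^4)^2\in I^8,
\]
so $x^3y^3z^2\in\overline{I^2}$. By Theorem \ref{thm:BS}, $(xyz)^3=z\cdot x^3y^3z^2$ lies in $I^\star$. It does not lie in $I$, because $x,y,z$ is a regular sequence.
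\end{proof}

\begin{remark}\label{rem:factor}
In terms of local cohomology, the proof shows that for every prime $p$,
\[
\HH^3_{(p,x,y)}\left(\frac{\ZZ[x,y,U,V,W]}{(x^4U+y^4V+p^4W-p^3x^3y^3)}\right)\neq0 .
\]
The factor $\pi$ cannot be dropped in mixed characteristic. In $\ZZ_p[[x,y,z]]$, let $I=(x^3,y^3,z^3)$. Then $x^2y^2z^2\in\overline{I^2}$, but $x^2y^2z^2\notin I^\star$, as one sees by reducing modulo $p$ and using Remark \ref{rem:facts}.
\end{remark}

The next result shows that the exponent $2$ is optimal in every dimension $d\geq2$.

\begin{theorem}\label{thm:exact}
Let $R=k[x_1,\dots,x_d]$, where $d\geq2$ and $k$ is algebraically closed of characteristic $0$, and let $\fm=(x_1,\dots,x_d)$. If $I$ is generated by a system of parameters consisting of forms of degree $N$, then $I^\star=I+\fm^{2N}$.
\end{theorem}
\begin{proof}
Since $\fm^N$ is integral over $I$, Theorem \ref{thm:BS} gives $I+\fm^{2N}\subseteq I^\star$. The ideal $I^\star$ is stable under scaling the variables, so it is homogeneous. It remains to show that a form $u\notin I$ of degree $e<2N$ is not in $I^\star$. We reduce to dimension two, where the argument is that of \cite{Bre2}.

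Choose general generators $a_1,\dots,a_d$ of $I$ of degree $N$. By Bertini's theorem, $T=R/(a_3,\dots,a_d)$ is the normal homogeneous coordinate ring of a smooth connected curve $C$. We have $u\notin IT=(a_1,a_2)T$. By Remark \ref{rem:facts}(2), it suffices to prove that $u\notin(IT)^\star$.

Let $\cF$ be the kernel of $(-u,a_1,a_2)\colon\cO_C\oplus\cO_C(e-N)^2\to\cO_C(e)$. The first projection gives an extension
\[
0\to\cO_C(e-2N)\to\cF\to\cO_C\to0,
\]
which does not split because $u\notin IT$. Hence every nonzero subbundle of $\cF$ has negative degree. By \cite[Theorem 2.4]{Har}, $\cF^\vee$ is ample. So for each $j$ we have $\HH^0(C,(\Sym^n\cF)(j))=0$ when $n\gg0$.

Grade $T[\xi_0,\xi_1,\xi_2]$ by $\deg\xi_0=0$ and $\deg\xi_1=\deg\xi_2=N-e$. Then $\nabla$ is homogeneous, so $\fb_n\subseteq T$ is a homogeneous ideal. An element of degree $j$ in $\fb_n$ is the leading coefficient of a section of $(\Sym^n\cF)(j)$. Thus $\fb_n$ lies in any given power of $\fm T$ for large $n$. The formation of $\fb_n$ commutes with completion, so Propositions \ref{prop:fourier} and \ref{prop:solid} give $u\notin(IT)^\star$.
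\end{proof}

\begin{remark}
Proposition \ref{prop:invariants} also extends Roberts's counterexample to Hilbert's fourteenth problem: \emph{if $A$ is a noetherian domain containing $\QQ$ and $u\in\overline{I^2}\setminus I$, then $\ker(\nabla)$ is not a finitely generated $A$-algebra}. Indeed, for $n\geq1$ the ideal $\fb_n=\fc_n(u)$ is contained in the proper ideal $\fb_1=(I:u)$. If $\ker(\nabla)$ were generated in degrees at most $t$, then $\fb_n\subseteq\fb_1^{\lfloor n/t\rfloor}$. This would force $\bigcap_n\fb_n=0$ by Krull's intersection theorem.
\end{remark}

\section{A numerical criterion for solid closure}\label{sec:criterion}
In this section $(A,\fm)$ is a complete local domain of characteristic $0$ and dimension $d\geq1$, with algebraically closed residue field, and $I\neq0$. We fix a divisorial valuation $v$ centered on $\fm$. That is, $v$ is the order along a prime divisor $G$ in the closed fiber of a projective birational morphism $Y\to\Spec(A)$, with $Y$ integral and normal.

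After a further normalized blowup, we may assume that $(I,u)\cO_Y$ is invertible. Then
\[
\cF=\ker\Big(\bigoplus_{i=0}^r\cO_Y\xi_i\xrightarrow{\nabla}\cO_Y\Big)
\]
is a subbundle of rank $r$. The sheaf $\Sym^n\cF$ is saturated in the sheaf of all forms of degree $n$. Since $A$ has characteristic $0$, it is the kernel of $\nabla$ on that sheaf.

Let $q\colon P=\Proj_Y(\Sym\cF)\to Y$ be the projective bundle and $L=\cO_P(1)$. All local rings of $P$ at closed points have dimension $m=d+r-1$. Choose a line bundle $H_Y$ on $Y$ such that $H=L\otimes q^*H_Y$ is very ample over $A$. The canonical sheaf of $P$ is $\omega_P=L^{-r}\otimes q^*(\omega_Y\otimes\det\cF)$, so
\begin{equation}\label{eq:adjoint}
\omega_P\otimes L^n\otimes H^{m+1}=L^{n+d}\otimes q^*\cG,\qquad\text{where }\ \cG=\omega_Y\otimes\det\cF\otimes H_Y^{m+1}.
\end{equation}
The sheaf $\cG$ is torsion-free of rank one, and $Y\to\Spec(A)$ is birational, so we may fix an embedding $\cG\subseteq\cO_Y$. We also fix an element $c_0\neq0$ of $A$ with $c_0\HH^0(Y,\cO_Y)\subseteq A$. Set $C=v(c_0)+v(\cG)$.

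\begin{proposition}\label{prop:bounded}
If $\sigma=0$, then $v(\fb_n)\leq C$ for all $n>d$.
\end{proposition}
\begin{proof}
Let $\varepsilon\colon\cF\to\cO_Y$ be the coefficient of $\xi_0$. If $\varepsilon$ vanished along $G$, we would have $v(\fb_n)\geq n$ for all $n$. So $\varepsilon$ is surjective at the generic point of $G$. On the open set where it is surjective it defines a section $\iota$ of $q$, and pulling back a form along $\iota$ takes its leading coefficient.

Fix $n\geq1$. We will show that $v(\fb_{n+d})\leq C$. Since $\sigma=0$, there are an integer $N$ and a form $\Phi\in\ker(\nabla)$ of degree $nN$ whose leading coefficient $c$ satisfies $v(c)<N$. We view $\Phi$ as a section of $L^{nN}$. Choose a closed point $y\in G$ at which $Y$ and $G$ are regular, $\varepsilon$ is surjective, and the divisor of $c$ has no component other than $G$. Then $x=\iota(y)$ is a regular point of $P$, and
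\begin{equation}\label{eq:order}
\ord_x(\Phi)\leq\ord_y(c)=v(c)<N .
\end{equation}

\medskip
\noindent\emph{Claim.} Some global section of $\omega_P\otimes L^n\otimes H^{m+1}$ does not vanish at $x$.

\begin{proof}[Proof of Claim]
Choose $\varphi\colon W\to P$ as in Theorem \ref{thm:vanishing}, such that the function field of $W$ contains an $N$th root of a local equation of $\Phi$. In case (1) of that theorem, this is possible by resolution of singularities. Since $W$ is normal, the root is a global section $\Phi^{1/N}$ of $\varphi^*L^n$. It defines a map
\[
\theta\colon\cN=L^{-n}\otimes H^{-1}\longrightarrow\cM=\mathrm{R}\varphi_*\cO_W\otimes H^{-1}.
\]

We first check that $\theta$ induces an injection
\begin{equation}\label{eq:fiber}
\cN\otimes\kappa(x)\to\HH^0(\cM\otimes^{\mathrm{L}}\kappa(x)).
\end{equation}
Extend the valuation $\ord_x$ to the function field of $W$, and let $V$ be the valuation ring of the extension. The map $\Spec(V)\to P$ lifts to $W$. After trivializing $L$ and $H$ at $x$, this gives a map $\cM_x\to V$ in the derived category of $\cO_{P,x}$. Its composite with $\theta$ sends $1$ to $\Phi^{1/N}$, which has value less than $1$ by \eqref{eq:order}. So $\Phi^{1/N}\notin\fm_xV$, and \eqref{eq:fiber} is injective.

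The point $x$ is rational over the residue field of $A$, so $\fm_x\otimes H$ is globally generated. The residue field is infinite, so we can choose sections $s_1,\dots,s_m$ of $\fm_x\otimes H$, one at a time, that form a regular system of parameters at $x$ and have only finitely many common zeros, all of them closed points. Let $\cK$ be their Koszul complex. It has a sum of copies of $H^{-i}$ in degree $-i$, for $0\leq i\leq m$. Its cohomology is supported at the common zeros, and its direct summand at $x$ is $\kappa(x)$. The projection $\cK\to H^{-m}[m]$ gives a commutative diagram
\[
\begin{array}{ccccc}
\cN\otimes\kappa(x)&\hookrightarrow&\HH^0_\fm(P,\cN\otimes\cK)&\longrightarrow&\HH^m_\fm(P,\cN\otimes H^{-m})\\
\downarrow&&\downarrow&&\downarrow\\
\HH^0(\cM\otimes^{\mathrm{L}}\kappa(x))&\hookrightarrow&\HH^0_\fm(P,\cM\otimes\cK)&\longrightarrow&\HH^m_\fm(P,\cM\otimes H^{-m}).
\end{array}
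\]
By Theorem \ref{thm:vanishing}, $\HH^i_\fm(P,\cM\otimes H^{-i})=\HH^i_\fm(W,\varphi^*H^{-i-1})=0$ for $0\leq i<m$. Hence the second map of the bottom row is injective. The left vertical map is \eqref{eq:fiber}, so the composite of the top row is injective.

That composite is the restriction to the socle of the natural map
\[
\HH^m_x(L^{-n}\otimes H^{-m-1})\to\HH^m_\fm(P,L^{-n}\otimes H^{-m-1}).
\]
By Grothendieck duality and local duality, the Matlis dual of this map is the map from $\HH^0(P,\omega_P\otimes L^n\otimes H^{m+1})$ to the completed stalk at $x$. The dual of the socle is the fiber at $x$. Therefore the global sections surject onto the fiber.
\end{proof}

By \eqref{eq:adjoint}, the section given by the Claim is a section $\Psi$ of $\Sym^{n+d}\cF\otimes\cG$ whose leading coefficient generates $\cG$ at $y$. That coefficient then generates $\cG$ at the generic point of $G$, so it has value $v(\cG)$. The form $c_0\Psi$ has coefficients in $A$ and is killed by $\nabla$. Its leading coefficient lies in $\fb_{n+d}$ and has value $C$.
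\end{proof}

\begin{theorem}\label{thm:criterion}
With the notation of this section, the following hold.
\begin{enumerate}
\item If $A$ contains $\QQ$, then $\sigma=0$ if and only if $u\in I^\star$.
\item If $A$ has residue characteristic $p>0$, then $\sigma=0$ if and only if $p^{1/N}u\in(IA[p^{1/N}])^\star$ for every $N\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Propositions \ref{prop:solid} and \ref{prop:fourier}, $u\in I^\star$ if and only if $v(\fb_n)$ is bounded. By Proposition \ref{prop:bounded}, this is equivalent to $\sigma=0$.

(2) Let $\pi$ be an $N$th root of $p$ in an algebraic closure of the fraction field of $A$. Then $A'=A[\pi]$ is a complete local domain. Extend $v$ to $A'$, and form the ideals $\fc_n(\pi u)$ over $A'$.

Suppose that $\sigma=0$. By Propositions \ref{prop:bounded} and \ref{prop:fourier}(2), we have $v(\fc_n(\pi u))\leq C+s\,v(p)$ for infinitely many $n$, hence for all $n$. So $\pi u\in(IA')^\star$ by Proposition \ref{prop:solid}.

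Conversely, suppose that $\pi u\in(IA')^\star$. Then there is an $A'$-linear map $\lambda\colon A'[U]\to A'$ that kills the ideal $(\sum a_iU_i-\pi u)$ and has $\lambda(1)\neq0$. Since $A'$ is a finite torsion-free $A$-module, there is an $A$-linear map $\tau\colon A'\to A$ with $c=\tau\lambda(1)\neq0$. The form
\[
\tau\lambda\Big(\big(\pi\xi_0+\textstyle\sum_i\xi_iU_i\big)^{nN}\Big)
\]
is killed by $\nabla$ and has leading coefficient $p^nc$. Hence $v(\fb_{nN})\leq n\,v(p)+v(c)$ for all $n$, and $\sigma\leq v(p)/N$. If this holds for every $N$, then $\sigma=0$.
\end{proof}

\begin{remark}
The factor $p^{1/N}$ is needed in (2). For the example of Remark \ref{rem:factor}, taken over the Witt vectors of $\overline{\mathbb{F}}_p$, Proposition \ref{prop:invariants} gives $\sigma=0$, although $u\notin I^\star$.

The hypothesis on the residue field loses nothing. Given any complete local domain, choose a complete flat local extension whose closed fiber is an algebraically closed field. By Remark \ref{rem:facts}(1), solidity may be tested over the complete local domains of this extension.
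\end{remark}

The constant $C$ is uniform in families. For holonomic $D$-modules this has the following consequence.

\begin{corollary}\label{cor:families}
Let $k$ be algebraically closed of characteristic $0$, and let $M=\HH^d_{(x_1,\dots,x_d)}(k[x,U])$ with $d\geq1$. Let $T$ be an irreducible affine $k$-variety, and let $f=\sum a_iU_i-u$, where $a_i,u\in k[T][x]$ and the $a_i$ are not all zero. If $f$ acts surjectively on $M\otimes_kk(T)$, then its specialization $f_t$ acts surjectively on $M$ for all closed points $t$ in a dense open subset of $T$.
\end{corollary}
\begin{proof}
Let $\Omega$ be an algebraic closure of $k(T)$, and let $v$ be the order of vanishing at $x=0$. Choose a smooth variety $Y$, projective and birational over $\mathbb{A}^d_\Omega$, that dominates the blowups of the origin and of $(I,u)$. Choose $H_Y$ and $\cG\subseteq\cO_Y$ as above, and take $c_0=1$. These data spread out over an irreducible variety $T'$ dominating $T$. After shrinking $T'$, their fibers at each closed point $t\in T'$ give data of the same kind over $k[[x]]$, with the same constant $C$.

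By hypothesis and Propositions \ref{prop:solid} and \ref{prop:fourier}, there is an $n>d$ such that $\fb_n\subseteq(x)^{C+1}$ over $\Omega$. By generic freeness, we may shrink $T'$ so that this one ideal $\fb_n$ commutes with specialization and remains in $(x)^{C+1}$. Proposition \ref{prop:bounded} then gives $\sigma>0$ at every closed point $t\in T'$, and Theorem \ref{thm:criterion} gives $M=f_tM$. The image of $T'$ contains a dense open subset of $T$.
\end{proof}

\begin{remark}
Bhatt and Ma \cite{BM} construct local cohomology modules that vanish at the generic value of a parameter but not at infinitely many special values. For hypersurfaces in characteristic $p$, local cohomology has closed support \cite{HNB,KZ}. Corollary \ref{cor:families} is a fiberwise statement of that kind in characteristic $0$, but we do not prove closedness of support for hypersurfaces in characteristic $0$. Our method needs $f$ to have degree one in $U$, because only then is the kernel of its Fourier transform a ring. We also leave undecided the boundary case of whether $(pxy)^2\in(p^3,x^3,y^3)^\star$ in $\ZZ_p[[x,y]]$.
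\end{remark}

\begin{thebibliography}{ELMNP}

\bibitem[Bha]{Bha} B. Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem[BM]{BM} B. Bhatt and L. Ma, \emph{Local cohomology modules with nonclosed support}, arXiv:2607.28096.

\bibitem[BMP+]{BMP} B. Bhatt, L. Ma, Z. Patakfalvi, K. Schwede, K. Tucker, J. Waldron and J. Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES \textbf{138} (2023).

\bibitem[Bre1]{Bre1} H. Brenner, \emph{How to rescue solid closure}, J. Algebra \textbf{265} (2003), 579--605.

\bibitem[Bre2]{Bre2} H. Brenner, \emph{Tight closure and projective bundles}, J. Algebra \textbf{265} (2003), 45--78.

\bibitem[ELMNP]{ELMNP} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye and M. Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006).

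\bibitem[HLS]{HLS} C. Hacon, A. Lamarche and K. Schwede, \emph{Global generation of test ideals in mixed characteristic and applications}, Algebr. Geom. \textbf{11} (2024).

\bibitem[Har]{Har} R. Hartshorne, \emph{Ample vector bundles on curves}, Nagoya Math. J. \textbf{43} (1971), 73--89.

\bibitem[Hoc]{Hoc} M. Hochster, \emph{Solid closure}, Contemp. Math. \textbf{159} (1994), 103--172.

\bibitem[HNB]{HNB} M. Hochster and L. N\'u\~nez-Betancourt, \emph{Support of local cohomology modules over hypersurfaces and rings with FFRT}, Math. Res. Lett. \textbf{24} (2017).

\bibitem[HZ]{HZ} M. Hochster and W. Zhang, \emph{Content of local cohomology, parameter ideals, and robust algebras}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem[Kat]{Kat} M. Katzman, \emph{An example of an infinite set of associated primes of a local cohomology module}, J. Algebra \textbf{252} (2002), 161--166.

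\bibitem[KZ]{KZ} M. Katzman and W. Zhang, \emph{The support of local cohomology modules}, Int. Math. Res. Not. (2018).

\bibitem[KM]{KM} H. Kojima and M. Miyanishi, \emph{On Roberts' counterexample to the fourteenth problem of Hilbert}, J. Pure Appl. Algebra \textbf{122} (1997).

\bibitem[Kur]{Kur} S. Kuroda, \emph{A generalization of Roberts' counterexample to the fourteenth problem of Hilbert}, Tohoku Math. J. \textbf{56} (2004).

\bibitem[Lyu93]{Lyu93} G. Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. \textbf{113} (1993), 41--55.

\bibitem[Lyu97]{Lyu97} G. Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. \textbf{491} (1997), 65--130.

\bibitem[Ma]{Ma} L. Ma, \emph{Infinitely many associated primes of local cohomology modules of ramified regular local rings}, arXiv:2604.10964.

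\bibitem[Mur]{Mur} T. Murayama, \emph{Relative vanishing theorems for $\mathbf{Q}$-schemes}, Algebr. Geom. \textbf{12} (2025).

\bibitem[Nak]{Nak} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

\bibitem[Rob90]{Rob90} P. Roberts, \emph{An infinitely generated symbolic blow-up in a power series ring and a new counterexample to Hilbert's fourteenth problem}, J. Algebra \textbf{132} (1990), 461--473.

\bibitem[Rob94]{Rob94} P. Roberts, \emph{A computation of local cohomology}, Contemp. Math. \textbf{159} (1994), 351--356.

\bibitem[SZ]{SZ} N. Switala and W. Zhang, \emph{A dichotomy for the injective dimension of $F$-finite $F$-modules and holonomic $D$-modules}, arXiv:1708.06481.

\bibitem[Zha]{Zha} W. Zhang, \emph{On injective dimension of $F$-finite $F$-modules and holonomic $D$-modules}, arXiv:1606.00536.

\end{thebibliography}

\end{document}
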